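# Critical gauges and typical digits for continued fractions with distinct or increasing partial quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ and $J$ be the sets of irrationals in $(0,1)$ whose partial quotients are, respectively, pairwise distinct and strictly increasing. Both have Hausdorff dimension $1/2$. We find their critical gauge functions, with sharp constants, and use them to decide whether most points contain long arithmetic progressions. For $E$ the answer is yes: almost every point has a digit set of density one. For $J$ the answer is no, and almost every point satisfies $a_n^{1/n}\to 3.93\ldots$. We also compute the second-order dimension of the set of points of $E$ with no $k$-term progression. It is given by an exact formula in terms of the bounds in Szemerédi's theorem.

## 1. Introduction

For irrational $x\in(0,1)$, let $a_n=a_n(x)$ be its partial quotients, or *digits*, and let $D(x)=\{a_n(x):n\ge1\}$. Put
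$$E=\{x: a_m\ne a_n\text{ for }m\neq n\},\qquad J=\{x:a_1<a_2<\cdots\}.$$
For $k\ge3$, let $E_k$ be the set of $x\in E$ such that $D(x)$ contains no $k$-term arithmetic progression ($k$-AP).

### Previous results

Refining a theorem of Good [5], Ramharter [15] proved that $\dim_HE=\dim_HJ=1/2$. The study of $E$ had been suggested by Erdős (see [10]). The following is known about progressions.

- Tong and Wang [17] showed that the points of $J$ containing APs of all lengths and differences form a set of dimension $1/2$. Zhang and Cao [18] proved the same for digit sets of upper Banach density one.
- Nakajima and Takahasi [10] proved a fractal transference principle. It implies that if $S\subset\mathbb N$ has upper density $\bar d(S)>0$, then $\{x\in E:\bar d(D(x)\cap S)=\bar d(S)\}$ has dimension $1/2$. Extensions to other expansions appear in [7, 9, 11].
- Nakajima, Takahasi and Wang [12] computed the dimensions of subsets of $J$ with APs of prescribed lengths and positions.

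The motivating question of [12] is whether "most" $x\in J$ contain arbitrarily long APs. Dimension cannot decide this, in $J$ or in $E$, because $J\cap E_3$ also has dimension $1/2$. One needs a Hausdorff measure that is positive on the whole set and vanishes on the exceptional set. To my knowledge, the critical gauges of $E$ and $J$ were not known, and neither was any almost-everywhere statement of this kind.

### New results

A *gauge* is a continuous nondecreasing function $h$, defined near $0$, with $h(0)=0$ and $h(r)>0$ for $r>0$. Its Hausdorff measure is $\mathcal H^h$. Given a function $\psi$, put
$$h_\psi(r)=r^{1/2}\exp\big(-\psi(\tfrac12\log\tfrac1r)\big),\qquad \mathcal H^{[\psi]}=\mathcal H^{h_\psi}.$$
We use
$$\Psi(L)=\frac{L\log\log L}{\log L},\qquad \psi_c(L)=\min_{t\ge1}\Big(\frac Lt+c\,t^t\Big)\quad(c>0).$$
For every $c$ we have $\psi_c\sim\Psi$, the minimum being attained at $t\sim\log L/\log\log L$.

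Let $w$ be the unique solution on $(0,\infty)$ of
$$yw'=w-ye^{-w},\qquad 0\le yw'\le1 \tag{1.1}$$
(see §3.1), and define $c_E$ by
$$\log c_E=\int_0^\infty\big(e^{-w(y)}-\mathbf 1_{y<1}\big)\frac{dy}y .$$
A rough numerical integration, not used below, gives $c_E\approx0.7$.

**Theorem A.**

1. $\mathcal H^{[\psi_c]}(E)=\infty$ if $c<c_E$, and $\mathcal H^{[\psi_c]}(E)=0$ if $c>c_E$.
2. For every $\delta\in(0,1)$ there is $c<c_E$ such that $D(x)$ has lower density at least $1-\delta$ for $\mathcal H^{[\psi_c]}$-almost every $x\in E$.
3. There is a gauge $h(r)=r^{1/2+o(1)}$ such that $\mathcal H^h(E)>0$ and $D(x)$ has natural density one for $\mathcal H^h$-almost every $x\in E$.

Thus almost every $x\in E$ contains APs of every length and every difference. It also satisfies $\bar d(D(x)\cap S)=\bar d(S)$ for all $S\subset\mathbb N$ simultaneously.

To measure the exceptional sets, define the *second-order dimension*
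$$\dim_2X=\inf\{\theta>0:\mathcal H^{[\theta\Psi]}(X)=0\}.$$
Theorem A gives $\dim_2E=1$. Let $r_k(N)$ be the largest size of a subset of $[N]=\{1,\dots,N\}$ with no $k$-AP, and put
$$\beta_k=\limsup_{N\to\infty}\frac{\log(N/r_k(N))}{\log\log N}\in[0,\infty].$$

**Theorem B.** For every $k\ge3$,
$$\dim_2E_k=1-\min\Big\{\frac1{k-1},\ \beta_k\Big\}.$$

So $\dim_2E_k<\dim_2E$ holds if and only if Szemerédi's theorem saves a fixed power of $\log N$ for infinitely many $N$. Bourgain's bound $r_3(N)\ll N(\log\log N/\log N)^{1/2}$ [3] gives $\dim_2E_3=1/2$. The bound $r_4(N)\ll N(\log N)^{-c}$ of Green and Tao [6] gives $2/3\le\dim_2E_4<1$.

The recent preprint [13] states that $r_k(N)\ll N\exp(-c_k(\log N)^{\varepsilon_k})$ with $c_k,\varepsilon_k>0$. Granting that result, $\dim_2E_k=(k-2)/(k-1)$ for all $k$. None of our theorems depends on [13].

The set $J$ is much smaller than $E$ and behaves in the opposite way. Let $\kappa=1.370\ldots$ solve $\log\kappa+\kappa/2=1$, and put
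$$\gamma_J=\frac{2-\kappa}{\sqrt\kappa}=0.538\ldots,\qquad \varphi_\gamma(r)=r^{1/2}\exp\big(-\gamma\sqrt{\log(1/r)}\big).$$

**Theorem C.**

1. $\mathcal H^{\varphi_\gamma}(J)=\infty$ if $\gamma\le\gamma_J$, and $\mathcal H^{\varphi_\gamma}(J)=0$ if $\gamma>\gamma_J$.
2. For $\mathcal H^{\varphi_{\gamma_J}}$-almost every $x\in J$, we have $a_n^{1/n}\to e^\kappa=3.93\ldots$.
3. Let $h$ be any gauge for which $\lim_{r\to0}\log h(r)/\log r$ exists. If $\mathcal H^h(J)>0$, then $\mathcal H^h(J\cap E_3)>0$.

Part 3 answers the question of [12] negatively for every such Hausdorff measure, even for 3-APs. We do not determine $\mathcal H^{[\psi_c]}(E)$ at $c=c_E$.

### Methods

For Theorem A we construct a measure that can be compared with the gauge at essentially every point of $E$. The normalized discrepancy is a sequence minus its own running average. This is modelled on McMullen's argument for self-affine carpets [8]. The slow perturbation used at the endpoint in Theorem C is in the spirit of Peres [14]. Theorem B uses hypergraph containers [2, 16], combined with Varnavides averaging as in [1].

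## 2. Preliminaries

All words $\omega=(a_1,\dots,a_n)$ have distinct digits. Put $L(\omega)=\sum\log a_j$, and let $I(\omega)$ be the cylinder of irrationals whose expansion begins with $\omega$. For the prefix of $x$ of length $n$ we write $L_n$ and $I_n(x)$. Note that $L_n\ge\log n!$. The diameter of a set $U\subset\mathbb R$ is $|U|$.

The denominators of the convergents satisfy $q_1=a_1$ and $a_j\le q_j/q_{j-1}\le a_j+1/a_{j-1}$. Since $\sum 1/(a_ja_{j-1})\le\pi^2/6$, we get $e^{L(\omega)}\le q_n\le6e^{L(\omega)}$. The Möbius map $F_\omega$ that prepends $\omega$ has $|F_\omega'(y)|=(q_n+q_{n-1}y)^{-2}$. Hence
$$\tfrac1{144}e^{-2L(\omega)}\le|F_\omega'|\le e^{-2L(\omega)}\quad\text{on }[0,1]. \tag{2.1}$$

Every $\psi$ below is nondecreasing and 1-Lipschitz for large arguments. By (2.1), $h_\psi(|I(\omega)|)\le e^{-L(\omega)-\psi(L(\omega))}$. We often use the Hausdorff–Cantelli lemma: if $\sum h(|U_i|)<\infty$, then $\mathcal H^h(\limsup U_i)=0$.

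**Lemma 2.1.** Let $\mu$ be a probability measure on $E$ such that
$$-\log\mu(I_n(x))-L_{n+2}-\psi(L_{n+2})\to\infty\quad\text{for $\mu$-a.e. }x.$$
Then $\mu([x-r,x+r])/h_\psi(r)\to0$ for $\mu$-a.e. $x$. Consequently $\mathcal H^{[\psi]}(X)=\infty$ whenever $\mu(X)>0$.

*Proof.* For large $n$ we have $a_{n+1}\ge2$. The number with digits $a_{n+1},a_{n+2},\dots$ is then at distance at least $1/(2a_{n+1})$ from $0$ and $1$. By (2.1), $E\cap[x-r,x+r]\subset I_n(x)$ whenever $300r\le e^{-2L_{n+1}}$. For the largest such $n$ we have $h_\psi(r)\gg e^{-L_{n+2}-\psi(L_{n+2})}$. This proves the first claim. The second is the mass distribution principle. ∎

**Lemma 2.2.** If $\psi\sim\theta\Psi$ with $\theta>0$, then $\limsup L_n/(n\log n)\le1/\theta$ for $\mathcal H^{[\psi]}$-a.e. $x\in E$.

*Proof.* Summing over words of length $n$,
$$\sum_{L(\omega)\le\ell}e^{-L(\omega)}\le e^n\zeta(1+n/\ell)^n\le\big(e(1+\ell/n)\big)^n .$$
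The last expression increases with $n$. Fix $A>1/\theta$. A word with $An\log n\le L(\omega)\le\ell$ has $n\le(1+o(1))\ell/(A\log\ell)$. So the sum of $e^{-L(\omega)-\psi(L(\omega))}$ over all such words with $L(\omega)>\ell-1$ is at most $\exp((1/A-\theta+o(1))\Psi(\ell))$. This is summable over $\ell\in\mathbb N$. Apply Hausdorff–Cantelli and let $A\downarrow1/\theta$. ∎

## 3. Proof of Theorem A

### 3.1 The function $w$

A dot denotes $y\,d/dy$. Put $p(y)=ye^{-w(y)}$. Any solution of $\dot w=w-p$ satisfies
$$\dot p=p(1-\dot w),\qquad \ddot w=\dot w-p(1-\dot w).$$
Thus $\ddot w<0$ where $\dot w=0$, and $\ddot w>0$ where $\dot w=1$. A solution with $\dot w(m)\in[0,1]$ therefore extends to $(0,m]$ with $\dot w\in[0,1]$ throughout.

For $m=1,2,\dots$, the values $w(1)$ of these solutions form a decreasing sequence of nonempty compact sets. So (1.1) has a solution. It is unique, because a positive difference $v$ of two solutions would satisfy both $\dot v\ge v$ and $|\dot v|\le1$.

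For this solution $p$ is nondecreasing, $0<p\le w$, and $|\ddot w|\le w$. Using $\dot w\le1$ for $y\ge1$, and $(w/y)'=-e^{-w}/y\ge-1/y$ for $y\le1$, we get
$$0<p(y)\le w(y)\le\min(1,y)\,(w(1)+|\log y|).$$
Hence the integral defining $C:=\log c_E$ converges. Also, uniformly for $y>0$ and $0<\epsilon\le\frac12$,
$$w,\ \ p,\ \ |\ddot w|,\ \ y^\epsilon p,\ \ \epsilon^{-1}|y^\epsilon-1|\,p\ \ \ll\ y^{3/4}. \tag{3.1}$$
Finally, $e^{-w}\gg1/y$ for $y\ge1$, so
$$\Lambda(y):=\int_0^ye^{-w(u)}\,du\to\infty\quad(y\to\infty).$$

### 3.2 A measure on $E$

Define $t_n\ge2$ by $c_Et_n^{t_n+1}=n$ when $n\ge8c_E$, and put $t_n=2$ otherwise. Let
$$\epsilon_n=1/t_n,\qquad M_n=n\epsilon_n,\qquad M_0=0.$$
For large $n$ we have $M_n=c_Et_n^{t_n}$ and $dt/dn=1/(n(\log t+1+1/t))$. Therefore
$$\begin{gathered}t_n\log t_n\sim\log n,\qquad M_n^{\epsilon_n}=t_ne^{C\epsilon_n},\\ \epsilon_n-\epsilon_{n+1}\sim\frac{\epsilon_n}{n\log n},\qquad M_n-M_{n-1}=\epsilon_n(1+O(\epsilon_n)).\end{gathered} \tag{3.2}$$
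In particular $\sum_{j\le n}\epsilon_j\sim M_n$.

Define weights
$$g_n(a)=a^{-1-\epsilon_n}e^{-w(M_n/a)}.$$
For $y=M_n/a$ we have $g_n(a)=M_n^{-1-\epsilon_n}y^{\epsilon_n}p(y)$, so $g_n$ is decreasing. For large $n$ the prefactor equals $e^{-C\epsilon_n}/n$.

Choose digits successively. Given $a_1,\dots,a_{n-1}$, choose an unused integer $a$ with probability $g_n(a)/Z_n$, where $Z_n$ is the sum of $g_n$ over the unused integers. Let $\mu$ be the resulting probability measure on $E$.

For any $x\in E$ put
$$B_n=\frac1{M_n}\sum_{j\le n}w\Big(\frac{M_n}{a_j}\Big),\qquad \bar B_n=\frac1{M_n}\sum_{j\le n}(M_j-M_{j-1})B_j,\qquad \Delta_n=B_n-\bar B_n.$$
Because the digits are distinct,
$$\sum_{j\le n}(M_n/a_j)^{3/4}\le4M_n^{3/4}n^{1/4}=4M_nt_n^{1/4}. \tag{3.3}$$
It follows that
$$0\le B_n,\bar B_n\ll t_n^{1/4}=o(\log n). \tag{3.4}$$
Directly from the definitions,
$$\bar B_n-\bar B_{n-1}=\frac{M_n-M_{n-1}}{M_{n-1}}\,\Delta_n=(1+o(1))\frac{\Delta_n}n. \tag{3.5}$$

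The next identity is the reason for choosing $w$ as in (1.1).

**Proposition 3.1.** We have $Z_n\to1$ uniformly on $E$. For every $c>0$ and every $x\in E$ with $L_n\sim n\log n$,
$$\Sigma_n:=-\log\mu(I_n(x))-L_n-\psi_c(L_n)=M_n\Big(\Delta_n-\log\frac c{c_E}+o(1)\Big).$$

*Proof.* In Steps 1 and 2 we write $\epsilon,t,M$ for $\epsilon_n,t_n,M_n$, and all errors are uniform on $E$.

*Step 1: the normalizing constant.* By monotonicity and (3.1), $\sum_{a\ge1}g_n(a)$ differs from $\int_0^\infty g_n$ by at most $\int_0^1g_n\ll n^{-1/4}$. By dominated convergence and (3.2),
$$\int_0^\infty g_n=M^{-\epsilon}\int_0^\infty y^{\epsilon-1}e^{-w(y)}\,dy=\epsilon e^{-C\epsilon}\big(\epsilon^{-1}+C+o(1)\big)=1+o(\epsilon).$$
Let $y_j=M/a_j$ and $P=\sum_{j<n}p(y_j)$. By (3.1) and (3.3),
$$P/n=O(\epsilon^{3/4}),\qquad \sum_{j<n}g_n(a_j)=P/n+O(\epsilon^{7/4}).$$
Hence $Z_n\to1$ and
$$\log Z_n=-P/n+o(\epsilon). \tag{3.6}$$

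*Step 2: telescoping.* Let $\lambda=\log(M_n/M_{n-1})=(1+O(\epsilon))/n$. Taylor's formula and (1.1) give
$$w(M_{n-1}/a_j)=w(y_j)-\lambda\big(w(y_j)-p(y_j)\big)+O(\lambda^2y_j^{3/4}).$$
Sum over $j<n$, using (3.3) and $w(y_n)=O(\log n)$:
$$M_{n-1}B_{n-1}=M_nB_n-w(y_n)-\epsilon B_n+P/n+o(\epsilon).$$
With (3.2), (3.4) and (3.6), this becomes
$$w(M_n/a_n)+\log Z_n=M_nB_n-M_{n-1}B_{n-1}-(M_n-M_{n-1})B_n+o(\epsilon_n).$$
Since $\mu(I_n(x))=\prod_{j\le n}g_j(a_j)/Z_j$, summation gives
$$-\log\mu(I_n(x))=L_n+\sum_{j\le n}\epsilon_j\log a_j+M_n\Delta_n+o(M_n). \tag{3.7}$$

*Step 3: comparison with the gauge.* Suppose $L_n\sim n\log n$. Summation by parts and (3.2) give
$$\sum_{j\le n}\epsilon_j\log a_j=\epsilon_nL_n+\sum_{j<n}(\epsilon_j-\epsilon_{j+1})L_j=\epsilon_nL_n+M_n+o(M_n).$$
Next substitute $t=t_n+z/\log t_n$. Locally uniformly in $z$,
$$\frac{L_n/t+ct^t-\epsilon_nL_n}{M_n}\longrightarrow-z+\frac c{c_E}e^z.$$
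These functions are convex in $z$, and the limit has a unique minimum, of value $1+\log(c/c_E)$. Hence
$$\psi_c(L_n)=\epsilon_nL_n+M_n\big(1+\log(c/c_E)+o(1)\big).$$
Combining these estimates with (3.7) proves the proposition. ∎

### 3.3 Large deviations

Call a sequence of events *rare* if, for some $b>0$, the $n$th event has probability at most $e^{-bM_n}$ for all large $n$. We call $b$ a *rate*.

**Proposition 3.2.** The following hold under $\mu$.

(i) There is a constant $B_*$ such that $\{|B_n-B_*|>\eta\}$ is rare for every $\eta>0$.

(ii) For every $\delta\in(0,1)$ there is $K\ge1$ such that the following event $\mathcal M_n$ is rare: for some integer $N\in[M_n/(3K),M_n/K]$, more than $\delta N$ elements of $[N]$ are missing from $\{a_1,\dots,a_n\}$.

*Proof.* We use the standard construction with exponential clocks. Give each $a\in\mathbb N$ an independent exponential budget $\xi_a$ of mean one. During step $j$, each unused $a$ spends its budget at rate $g_j(a)$. The step ends when a budget is exhausted, and the corresponding integer is $a_j$.

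By memorylessness, the digits have law $\mu$, and step $j$ lasts $\zeta_j/Z_j$, where the $\zeta_j$ are independent exponentials of mean one. Thus
$$a\in\{a_1,\dots,a_n\}\iff \xi_a\le H_n(a):=\sum_{j\le n}g_j(a)\zeta_j/Z_j.$$
We have $Z_j\ge\sum_{a\ge j}g_j(a)>0$. So by Proposition 3.1 there are deterministic positive sequences $z_j^\pm\to1$ with $z_j^-\le Z_j\le z_j^+$.

Fix $s,\chi\in(0,1)$. We claim that, outside a rare event,
$$\begin{aligned}|H_n(a)-\Lambda(M_n/a)|&\le\chi&&\text{for }sM_n\le a\le M_n/s,\\ H_n(a)&\le3M_n/a&&\text{for }a\ge M_n.\end{aligned} \tag{3.8}$$

For $j\le n$ and $a\ge sM_n$, we have $g_j(a)\le a^{-1-\epsilon_n}\le(1+o(1))\epsilon_n/a$. So the second line holds once $\sum_{j\le n}\zeta_j/z_j^-\le2n$. That inequality fails with probability exponentially small in $n$.

For the first line, fix $\vartheta>0$. Uniformly for $a$ in the stated range and $\vartheta n\le j\le n$, (3.2) gives
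$$g_j(a)\sim\frac{M_j-M_{j-1}}a\,e^{-w(M_j/a)}.$$
The terms with $j<\vartheta n$ sum to $O(\vartheta/s)$. Taking Riemann sums and then letting $\vartheta\to0$, we find
$$\sum_{j\le n}g_j(a)/z_j^\pm=\Lambda(M_n/a)+o(1)$$
uniformly in $a$. Each summand is $O_s(1/n)$. Bernstein's inequality for the sums $\sum_j g_j(a)\zeta_j/z_j^\pm$, followed by a union bound over $a$, proves the claim.

(i) Put
$$B_*=\int_0^\infty w(y)\big(1-e^{-\Lambda(y)}\big)y^{-2}\,dy.$$
This is finite by (3.1) and $\Lambda(y)\le y$. Split the sum
$$B_n=M_n^{-1}\sum_aw(M_n/a)\mathbf 1[\xi_a\le H_n(a)]$$
into three ranges, and assume (3.8).

- The range $a<sM_n$ contributes $O(s^{1/4})$, by (3.1).
- The range $a>M_n/s$ contributes at most the corresponding sum with $3M_n/a$ in place of $H_n(a)$. That sum has mean $O(s^{3/4})$.
- The middle range lies between the two sums with $\Lambda(M_n/a)\pm\chi$ in place of $H_n(a)$. Their means are $\int_s^{1/s}w(1-e^{-\Lambda})y^{-2}\,dy+O_s(\chi)+o(1)$.

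Each of the three comparison sums is $M_n^{-1}$ times a sum of independent nonnegative variables, each $O_s(1)$, with total mean $O_s(M_n)$. By Bernstein's inequality, any fixed deviation of a comparison sum from its mean is rare. Choosing first $s$ and then $\chi$ small proves (i).

(ii) Choose $K\ge1$ with $e^{1-\Lambda(K)}<\delta/2$, and take $s=\delta/(12K)$. Assume (3.8). Any missing integer $a\in(\delta N/4,N]$ then has $\xi_a>\Lambda(K)-1$. On $\mathcal M_n$, more than $3\delta N/4$ of the integers $a\le N$ satisfy this inequality. These are independent events of probability less than $\delta/2$. Chernoff's bound and a union bound over $N$ finish the proof. ∎

### 3.4 Completion of the proof

**The case $c<c_E$.** Conditionally on the past, $\log a_j>u$ has probability $O(t_je^{-u/t_j})$ for $u\ge0$. Thus $X_j=(\epsilon_j\log a_j-\log t_j)^+$ has conditional tail $O(e^{-u})$, and
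$$\mathbb E\,e^{(X_1+\dots+X_n)/2}\le e^{O(n)}.$$
By Borel–Cantelli, almost surely $\sum_{j\le n}X_j=O(n)$ and $X_n=O(\log n)$. So $L_n\le nt_n\log t_n+O(nt_n)$. This gives $L_n\sim n\log n$, and also $L_{n+2}-L_n=O(\log^2n)$.

By Proposition 3.2(i), $B_n\to B_*$ almost surely, so $\Delta_n\to0$. Proposition 3.1 gives $\Sigma_n\sim M_n\log(c_E/c)$. Lemma 2.1 now applies, and $\mathcal H^{[\psi_c]}(E)=\infty$.

**Passing from $\mu$ to Hausdorff measure.** Let $c>0$ and $b\ge0$. Let $\mathcal A_n$ be a union of cylinders of length $n$, with $\mu(\mathcal A_n)\le e^{-bM_n}$ for large $n$. We have $h_{\psi_c}(|I_n|)\le\mu(I_n)e^{\Sigma_n}$. So the sum of $h_{\psi_c}(|I_n|)$ over the cylinders in $\mathcal A_n$ with $\Sigma_n\le bM_n-2\log n$ is at most $n^{-2}$.

By Lemma 2.2, $L_n\sim n\log n$ for $\mathcal H^{[\psi_c]}$-a.e. $x\in E$. Hausdorff–Cantelli and Proposition 3.1 therefore show that, for $\mathcal H^{[\psi_c]}$-a.e. $x\in E$,
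$$\Delta_n\ge b+\log(c/c_E)-o(1)\quad\text{along those $n$ for which }x\in\mathcal A_n. \tag{3.9}$$

**The case $c>c_E$.** Use (3.9) with $b=0$ and all cylinders. For almost every $x$, $\Delta_n$ is eventually bounded below by a positive constant. Then (3.5) gives $\bar B_n\gg\log n$, which is impossible by (3.4). Hence $\mathcal H^{[\psi_c]}(E)=0$. This proves part 1.

**Part 2.** Given $\delta$, take $K$ from Proposition 3.2(ii) and a rate $b'$ for $\mathcal M_n$. Put $\eta=b'/20$, and take a rate $b\le\eta$ for $\{|B_n-B_*|>\eta\}$. Let $c=c_Ee^{-b/4}$. By (3.9), for $\mathcal H^{[\psi_c]}$-a.e. $x\in E$ and all large $n$:

(a) $\Delta_n\ge-b/2$;

(b) $\Delta_n\ge b/2$ if $|B_n-B_*|>\eta$;

(c) $\Delta_n\ge b'/2$ if $x\in\mathcal M_n$.

Fix such an $x$. Suppose $n$ is large and $|\bar B_n-B_*|>2\eta$. Either (b) applies, or $|\Delta_n|>\eta$, in which case (a) forces $\Delta_n>\eta$. In both cases (3.5) gives
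$$\bar B_n-\bar B_{n-1}\ge b/(3n). \tag{3.10}$$

The increments of $\bar B_n$ tend to zero, by (3.4) and (3.5). If $\bar B_n>B_*+3\eta$ for some sufficiently large $n$, then by induction (3.10) holds forever after, contradicting (3.4). Also, (3.10) prevents $\bar B_n$ from staying below $B_*-2\eta$, and prevents it from crossing that level downwards. Hence
$$|\bar B_n-B_*|\le3\eta\quad\text{for all large }n. \tag{3.11}$$

Now suppose $N$ is large and $D(x)$ misses more than $\delta N$ elements of $[N]$. Then $x\in\mathcal M_n$ whenever $KN\le M_n\le3KN$. By (c) and (3.5), $\bar B_n$ increases over this range by at least $(b'/2)(\log3-o(1))>6\eta$. This contradicts (3.11) and proves part 2.

**Part 3.** Take $c_j\uparrow c_E$. By Lemma 2.1 and Egorov's theorem, there are a Borel set $X\subset E$ with $\mu(X)\ge1/2$ and numbers $\varrho_j>0$ such that
$$\mu([x-r,x+r])\le h_{\psi_{c_j}}(r)\qquad(x\in X,\ r\le \varrho_j,\ j\ge1).$$
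Put
$$h(r)=\max\Big\{h_{\psi_{c_E}}(r),\ \sup_u\mu(X\cap[u,u+r])\Big\}.$$
This is a gauge, since $\mu$ has no atoms. By construction $\mathcal H^h(X)\ge\mu(X)>0$. For every $c<c_E$ we have $h_{\psi_{c_E}}\le h\le h_{\psi_c}$ near zero. So $h(r)=r^{1/2+o(1)}$, and the exceptional sets in part 2 are $\mathcal H^h$-null for $\delta=1/2,1/3,\dots$. ∎

## 4. Proof of Theorem B

Fix $k$ and put $\rho=(k-2)/(k-1)$. We must show that $\dim_2E_k=\max\{\rho,1-\beta_k\}$.

### 4.1 Lower bounds

The *weight* of $A\subset\mathbb N$ is $\sum_{a\in A}1/a$. Fix $\alpha\ge1$, $\eta>0$ and a large $n_0$, and put
$$V_n=\mathbb N\cap[(n+n_0)^\alpha,(n+n_0)^{\alpha+\eta}].$$
Any $n$ elements of $V_n$ have total weight at most $1$.

Suppose we choose $a_n$, with probability proportional to $1/a$, from a set $A_n\subset V_n$ of unused integers. The set $A_n$ may depend on the past. Suppose its weight is always $\gg(\log(n+n_0))^b$, where $b>0$. The resulting measure $\nu$ satisfies
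$$-\log\nu(I_n)\ge L_n+(b-o(1))\,n\log\log n.$$
Also $L_{n+2}-L_n=O(\log n)$ and $\Psi(L_{n+2})\le(\alpha+\eta+o(1))\,n\log\log n$. By Lemma 2.1,
$$\nu(E_k)>0\quad\Longrightarrow\quad\dim_2E_k\ge b/(\alpha+\eta). \tag{4.1}$$

**The bound $1-\beta_k$.** We may assume $\beta_k<1$. Fix $\beta\in(\beta_k,1)$. Choose $k$-AP-free sets $S_j\subset(2\cdot4^j,3\cdot4^j]$ of size $r_k(4^j)\gg4^jj^{-\beta}$, and let $S=\bigcup_j S_j$.

Suppose $u<v<z$ is a 3-AP in $S$ with $z\in S_j$. Then $v>4^j$, so $v\in S_j$. Next $u=2v-z>4^j$, so $u\in S_j$. Hence $S$ is $k$-AP-free.

Take $\alpha=1$, and let $A_n$ be the unused part of $S\cap V_n$. Its weight is $\gg_\eta(\log(n+n_0))^{1-\beta}$. Apply (4.1), and let $\eta\to0$ and $\beta\to\beta_k$.

**The bound $\rho$.** Take $\alpha>1/\rho$, so that $\sigma:=1-1/\alpha$ satisfies $1/(k-1)<\sigma<1$. Call an integer *forbidden* at step $n$ if it forms a $k$-AP with $k-1$ earlier digits.

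Let $A_n$ be the set of unused, non-forbidden elements of $V_n$, provided this set has weight at least $\frac\eta2\log(n+n_0)$. Otherwise let $A_n$ consist of all unused elements of $V_n$. In either case the weight is at least $\frac\eta2\log(n+n_0)\ge1$.

The conditional probability that $a_n=a$ is thus at most $a^{-1}\mathbf 1[n\le a^{1/\alpha}]$. Summing over the possible times of selection, we get, for every finite $Q\subset\mathbb N$,
$$\nu\{x:Q\subset D(x)\}\le\prod_{a\in Q}a^{-\sigma}.$$

Let $Y$ be the set of integers that are ever forbidden. Consider the $k$-APs containing a given $a$. Either $a$ is the first term, or the first term is some $u<a$. In the second case there are fewer than $k$ such APs for each $u$, and all their terms after the first are at least $a/k$. Therefore
$$\nu\{a\in Y\}\ll\sum_{d\ge1}(a+d)^{-(k-1)\sigma}+\sum_{u<a}u^{-\sigma}a^{-(k-2)\sigma}\ll a^{1-(k-1)\sigma}.$$

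So the expected weight of $Y$ is at most a constant $C_0$ independent of $n_0$. With probability at least $1/2$, the weight of $Y$ is at most $2C_0$. On this event, if $n_0$ is large, the first definition of $A_n$ always applies, and so $x\in E_k$. Apply (4.1) with $b=1$, and let $\eta\to0$ and $\alpha\to1/\rho$.

### 4.2 Upper bound

We use the container theorem in the following form [1, Corollary 2.2]. Let $N$ be large and let $0<\varepsilon,\tau<1/2$ satisfy $\tau<1/(200k^{2k})$ and $\varepsilon N\tau^{k-1}>k^{3k}$. Then there is a family $\mathcal C$ of subsets of $[N]$ such that:

- every $k$-AP-free subset of $[N]$ lies in a member of $\mathcal C$;
- each member contains at most $\varepsilon N^2$ $k$-APs;
- $\log\#\mathcal C\ll_kN\tau\log(1/\varepsilon)\log(1/\tau)$.

**Lemma 4.1.** Let $R$ be a large integer and let $N\ge R^{4k}$. There is a family $\mathcal C_N$ of subsets of $[N]$, each of size at most $4Nr_k(R)/R$, such that every $k$-AP-free subset of $[N]$ lies in one of them and
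$$\log\#\mathcal C_N\ll_kR^3N^\rho\log^2N.$$

*Proof.* Apply the container theorem with $\varepsilon=R^{-3}$ and $\tau=R^3N^{-1/(k-1)}$. Here $\tau\le1/R$ and $\varepsilon N\tau^{k-1}\ge R^3$. Only the bound on the sizes remains to be proved.

Let $A\subset[N]$ have $\#A\ge4Nr_k(R)/R$, and put $d_0=\lfloor N/R\rfloor$. Consider the $2Nd_0$ progressions $P$ of length $R$ with first term in $(-N,N]$ and difference in $[d_0]$. Each element of $A$ lies in exactly $Rd_0$ of them. Each $A\cap P$ contains at least $\#(A\cap P)-r_k(R)$ $k$-APs, and each $k$-AP lies in at most $R^2$ of the $P$. So the number of $k$-APs in $A$ is at least
$$\frac{Rd_0\,\#A-2Nd_0\,r_k(R)}{R^2}\ge\frac{2Nd_0\,r_k(R)}{R^2}>\frac{N^2}{R^3}.$$
Hence $A$ is not a container. ∎

Let $\theta>\max\{\rho,1-\beta_k\}$. Choose real numbers $\beta<\beta_k$, $\theta'<\theta$ and $\eta\in(0,1/2)$ with
$$(1-\eta)\theta'>\max\{\rho,1-\beta\}.$$
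Fix an integer $K\ge8k/\eta$. Let $R\to\infty$ through integers with $r_k(R)\le R(\log R)^{-\beta}$, and put
$$n=R^K,\qquad \epsilon=\theta'\frac{\log\log n}{\log n},\qquad N_0=n^{1-\eta},\qquad N_1=N_0^{1/\rho}.$$
Then $N_0\ge R^{4k}$ and $R^3\le n^{\eta/2}$. We claim that
$$\sum_\omega e^{-(1+\epsilon)L(\omega)}\to0, \tag{4.2}$$
where $\omega$ ranges over the words of length $n$ whose digit sets are $k$-AP-free.

For each power of two $N\in[N_0,2N_1]$, choose $C_N\in\mathcal C_N$ containing the digits of $\omega$ that are at most $N$. The number of possible choices is
$$\exp\big(O(R^3N_1^\rho\log^3n)\big)=e^{o(n)}.$$
For each integer $a\le N_0$, specify its position in $\omega$, or that it is absent. This gives at most $(n+1)^{N_0}=e^{o(n)}$ further choices.

At least $n/2$ positions remain. The digit in each of them either exceeds $N_1$, or exceeds $N_0$ and lies in some $C_N\cap(N/2,N]$. The sum of $a^{-1-\epsilon}$ over all such digits is
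$$\ll\epsilon^{-1}N_1^{-\epsilon}+(\log n)(\log R)^{-\beta}N_0^{-\epsilon}\ll(\log n)^{1-(1-\eta)\theta'/\rho}+(\log n)^{1-\beta-(1-\eta)\theta'}.$$
This tends to zero. So the sum in (4.2) is eventually at most $e^{o(n)}2^{-n/2}$, which proves the claim.

By Lemma 2.2, up to an $\mathcal H^{[\theta\Psi]}$-null set, $E_k$ is the union over $m$ of the sets
$$\{x\in E_k:L_j\le j\log^2j\text{ for all }j\ge m\}.$$
For large $n$ and $\log n!\le L\le n\log^2n$, we have $\theta\Psi(L)\ge\epsilon L$. Covering each of these sets by cylinders of length $n$ and using (4.2) shows that it is null. Thus $\dim_2E_k\le\theta$. ∎

## 5. Proof of Theorem C

Suppose $x,x'\in J$ have a common prefix $\omega$, followed by different digits $a$ and $b$. Then $x=F_\omega(1/(a+u))$ and $x'=F_\omega(1/(b+u'))$ with $0<u,u'<1/2$. By (2.1),
$$|x-x'|\asymp e^{-2L(\omega)}\frac{|a-b|}{ab}. \tag{5.1}$$

Put $f(v)=1+\log v-v/2$. The derivative of $f(v)/\sqrt v$ has the sign of $1-v/2-\log v$. Hence
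$$f(v)\le\gamma_J\sqrt v,\quad\text{with equality only at }v=\kappa. \tag{5.2}$$

### 5.1 The upper bound and the growth rate

Let $\gamma\ge\gamma_J$. For an increasing word $\omega$ of length $n$, write $L=L(\omega)$ and $m=\lceil\log a_n\rceil+1$. The next digit of a point of $J\cap I(\omega)$ exceeds $a_n$, so $|J\cap I(\omega)|\le e^{-2L}/a_n$. Thus
$$\varphi_\gamma(|J\cap I(\omega)|)\le e^{1-L-m/2-\gamma\sqrt{2L}}.$$
For fixed $n$ and $m$,
$$\sum_\omega e^{-L(\omega)}\le\frac1{n!}\Big(\sum_{a\le e^{m-1}}\frac1a\Big)^n\le(em/n)^n.$$
So the sum of $\varphi_\gamma(|J\cap I(\omega)|)$ over those words with $\gamma\sqrt{2L}\ge nf(m/n)+2\log(nm)$ is at most $e(nm)^{-2}$. By Hausdorff–Cantelli, for $\mathcal H^{\varphi_\gamma}$-a.e. $x\in J$ and all large $n$,
$$0\le\gamma\sqrt{2L_n}\le nf(m/n)+2\log(nm). \tag{5.3}$$

Fix such an $x$, and put $v_n=(\log a_n)/n$ and $y_n=2L_n/(n(n+1))$. Inequality (5.3) keeps $m/n$, and hence $v_n$, in a compact subset of $(0,\infty)$ for large $n$. It also gives
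$$y_n\le\gamma^{-2}f^+(v_n)^2+O(n^{-1}\log n),$$
where $f^+=\max(f,0)$. In particular $y_n$ is bounded.

Let $\pi(v)=v-\gamma^{-2}f^+(v)^2$, which is nonnegative by (5.2). Then
$$y_n-y_{n-1}=\frac2{n-1}(v_n-y_n)\ge\frac{2\pi(v_n)}{n-1}-O\Big(\frac{\log n}{n^2}\Big).$$
Therefore
$$\sum_n\pi(v_n)/n<\infty. \tag{5.4}$$

If $\gamma>\gamma_J$, then $\pi$ has a positive minimum on each compact subset of $(0,\infty)$, so (5.4) is impossible. Hence $\mathcal H^{\varphi_\gamma}(J)=0$.

If $\gamma=\gamma_J$, then $\pi$ vanishes only at $\kappa$. Fix a small $\delta>0$. Since $nv_n$ is increasing, there is $\delta'>0$ with the following two properties:

- if $v_n>\kappa+2\delta$, then $v_j>\kappa+\delta$ for $n\le j\le(1+\delta')n$;
- if $v_n<\kappa-2\delta$, then $v_j<\kappa-\delta$ for $(1-\delta')n\le j\le n$.

By (5.4), each case occurs only finitely often. So $v_n\to\kappa$, which is part 2.

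### 5.2 Infinite measure at the endpoint

Put $U(n)=\kappa n-n^{3/4}$ and fix a large $j_0$. Let the first $j_0^2$ digits be $1,\dots,j_0^2$. For each $j>j_0$, independently choose a subset $A$ of size $m_j=2j-1$ of
$$Q_j=\mathbb N\cap\big(e^{U((j-1)^2)},\,e^{U(j^2)}\big],$$
with probability $e_j^{-1}\prod_{a\in A}a^{-1}$, where $e_j$ is the normalizing constant. Listing all the digits in increasing order gives a measure $\nu$ on the set $X\subset J$ of possible outcomes.

Uniformly on $X$,
$$\log a_n=U(n)+O(\sqrt n),\qquad 2L_n=\kappa n^2-\tfrac87n^{7/4}+O(n^{3/2}).$$
Consequently
$$\gamma_J\sqrt{2L_n}=(2-\kappa)\Big(n-\frac4{7\kappa}n^{3/4}\Big)+O(\sqrt n). \tag{5.5}$$

Let $d_j=j^{3/2}-(j-1)^{3/2}=O(\sqrt j)$. Then $\sum_{a\in Q_j}1/a=\kappa m_j-d_j+o(1)$. Deleting up to $m_j$ elements of $Q_j$ lowers this sum by at most $1$. So $m_j!\,e_j\ge(\kappa m_j-d_j-2)^{m_j}$, and Stirling's formula gives
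$$\log e_j\ge m_j(1+\log\kappa)-d_j/\kappa-O(\log j).$$

For a word $\omega$ of length $n\in((j-1)^2,j^2]$, sum over all completions of its last block:
$$\nu(I(\omega))\ll e^{-L(\omega)}\prod_{j_0<i\le j}e_i^{-1}\prod_{a\in Q_j}(1+1/a).$$
The last product is $e^{O(j)}$. With $\Gamma(n)=(1+\log\kappa)n-n^{3/4}/\kappa$, we obtain
$$\nu(I(\omega))\le\exp\big(-L(\omega)-\Gamma(n)+O(\sqrt n\log n)\big). \tag{5.6}$$

Let $Y\subset X$ have small positive diameter. Let $\omega$ be the longest common prefix of its points, of length $n$, and put $L=L(\omega)$. Let $a<b$ be the least and greatest values of $a_{n+1}$ on $Y$. By (5.1),
$$|Y|\gg e^{-2L}\frac{b-a}{ab}=e^{-2L+O(n)}.$$
In particular $n\to\infty$ as $|Y|\to0$, and
$$\varphi_{\gamma_J}(|Y|)\gg e^{-L-\gamma_J\sqrt{2L}}\sqrt{\frac{b-a}{ab}}.$$
Applying (5.6) to the one-digit extensions of $\omega$ gives
$$\nu(Y)\le\frac{2(b-a)}a\exp\big(-L-\Gamma(n)+O(\sqrt n\log n)\big).$$

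Now $\sqrt{(b-a)b/a}\le e^{U(n)/2+O(\sqrt n)}$. Using (5.5) and the definition of $\kappa$,
$$\begin{aligned}\log\frac{\nu(Y)}{\varphi_{\gamma_J}(|Y|)}&\le-\Gamma(n)+\tfrac12U(n)+\gamma_J\sqrt{2L}+O(\sqrt n\log n)\\&=-\frac{2-\kappa}{14\kappa}\,n^{3/4}+O(\sqrt n\log n)\longrightarrow-\infty.\end{aligned}$$
The measure $\nu$ has no atoms, by (5.6). The mass distribution principle gives $\mathcal H^{\varphi_{\gamma_J}}(J)=\infty$. This completes part 1.

### 5.3 Progression-free points are never negligible

First suppose that $\log h(r)/\log r\to1/2$ and $\mathcal H^h(J)>0$. Fix $s\in(3/7,1/2)$, so that $h(r)\le r^s$ near zero. Over the increasing words of length $n$ with $a_n<n^7$,
$$\sum|I(\omega)|^s\le\frac{(C_sn^{7(1-2s)})^n}{n!}.$$
This is summable in $n$. By Hausdorff–Cantelli, there is an $N$ for which
$$J'=\{x\in J:a_n\ge n^7\text{ for all }n\ge N\}$$
has positive $\mathcal H^h$-measure.

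Frostman's lemma [4, §II] states that a compact set of positive $\mathcal H^h$-measure carries a probability measure $\nu$ with $\nu(U)\ll h(|U|)$ for all small intervals $U$. Apply it to the closure of $J'$, which differs from $J'$ only by rationals. Since $\nu$ has no atoms, $\nu(J')=1$.

Choose independent integers $\xi_n$, with $\xi_n$ uniform in $[n^5,(n+1)^5)$. Let $\Phi_\xi(x)\in J$ be the number with digits $a_n(x)+\xi_n$. The product $\prod_n(1+\xi_n/a_n)$ is uniformly bounded on $J'$. By (5.1), $\Phi_\xi$ is therefore bi-Lipschitz on $J'$.

Fix $x\in J'$ and condition on $\xi_1,\dots,\xi_{n-1}$. The probability that the $n$th digit of $\Phi_\xi(x)$ is the last term of a 3-AP is at most $\binom{n-1}2/(5n^4)\le1/(10n^2)$. So $\Phi_\xi(x)\in E_3$ with probability at least $1/2$.

By Fubini's theorem, there is a $\xi$ for which $A=\{x\in J':\Phi_\xi(x)\in E_3\}$ has $\nu(A)\ge1/2$. Hence $\mathcal H^h(A)>0$. On the line, Lipschitz maps preserve $\mathcal H^h$-null sets for every gauge, because a set of diameter $Cr$ is covered by $\lceil C\rceil$ intervals of length $r$. Applying this to $\Phi_\xi^{-1}$ gives
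$$\mathcal H^h(J\cap E_3)\ge\mathcal H^h(\Phi_\xi(A))>0.$$

Taking $h=\varphi_{\gamma_J}$ shows that $\dim_H(J\cap E_3)=1/2$. So if the limit in part 3 is less than $1/2$, then $\mathcal H^h(J\cap E_3)=\infty$. If it exceeds $1/2$, then $\mathcal H^h(J)=0$ and there is nothing to prove. ∎

## References

1. J. Balogh, H. Liu, M. Sharifzadeh, *The number of subsets of integers with no $k$-term arithmetic progression*, arXiv:1605.03172.
2. J. Balogh, R. Morris, W. Samotij, *Independent sets in hypergraphs*, J. Amer. Math. Soc. 28 (2015).
3. J. Bourgain, *On triples in arithmetic progression*, Geom. Funct. Anal. 9 (1999).
4. L. Carleson, *Selected Problems on Exceptional Sets*, Van Nostrand, 1967.
5. I. J. Good, *The fractional dimensional theory of continued fractions*, Proc. Cambridge Philos. Soc. 37 (1941).
6. B. Green, T. Tao, *New bounds for Szemerédi's theorem, III: A polylogarithmic bound for $r_4(N)$*, Mathematika 63 (2017).
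7. Z. Guo, K. Ouyang, J. Qiu, S. Zhang, *Fractal transference principles for subsets of $\mathbb N^d$ of positive density*, arXiv:2601.14418.
8. C. McMullen, *The Hausdorff dimension of general Sierpiński carpets*, Nagoya Math. J. 96 (1984).
9. Y. Nakajima, *Fractal transference principle for continued fractions of Laurent series*, arXiv:2604.20113.
10. Y. Nakajima, H. Takahasi, *Density combinatorics theorems in fractal dimension theory of continued fractions*, arXiv:2502.10902.
11. Y. Nakajima, H. Takahasi, *Fractal transference principle for conformal iterated function systems*, arXiv:2610.37119.
12. Y. Nakajima, H. Takahasi, B. Wang, *Hausdorff dimension of sets of numbers whose continued fractions contain arbitrarily long arithmetic progressions*, arXiv:2601.12737.
13. OpenAI, *Quasipolynomial bounds for arithmetic progressions*, preprint, September 2026, github.com/openai/math.
14. Y. Peres, *The self-affine carpets of McMullen and Bedford have infinite Hausdorff measure*, Math. Proc. Cambridge Philos. Soc. 116 (1994).
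15. G. Ramharter, *Eine Bemerkung über gewisse Nullmengen von Kettenbrüchen*, Ann. Univ. Sci. Budapest. Eötvös Sect. Math. 28 (1985).
16. D. Saxton, A. Thomason, *Hypergraph containers*, Invent. Math. 201 (2015).
17. X. Tong, B. Wang, *How many points contain arithmetic progressions in their continued fraction expansion?*, Acta Arith. 139 (2009).
18. Z.-L. Zhang, C.-Y. Cao, *On points with positive density of the digit sequence in infinite iterated function systems*, J. Aust. Math. Soc. 102 (2017).
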